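\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}[1]{[\![#1]\!]}
\newcommand{\nm}[1]{\|#1\|}

\title{A short proof of stochastic Lipschitz continuity\\
for losses with multiple or hidden linear covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chi (2010) bounded the $\ell_1$ Lipschitz coefficient of a centered
empirical loss that depends on several linear combinations of the
covariates, or on hidden covariates. We obtain both results from one
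supermartingale. Its defining inequality comes from comparing a
maximizer with an independent copy of itself. The proof calls on no
symmetrization, contraction or concentration theorem for suprema. Its
only outside ingredient is Hoeffding's lemma for a single bounded
variable. The constants become polynomial, rather than exponential, in
the number of linear combinations. We also correct a scale factor in
the original remainder estimate.
\end{abstract}

\section{Introduction}

The analysis of the Lasso rests on the penalty being larger than the
random fluctuation of the loss. If $L(u)$ is the empirical loss minus
its mean, with $u\in\R^p$ and $N$ observations, one wants
\[
 |L(u)-L(v)|\le M\nm{u-v}_1\quad\text{for all admissible }u,v
\]
with high probability, where $M$ has order $\sqrt{N\ln p}$. This is
called stochastic Lipschitz continuity, and it is called local if $v$
is held fixed. After treating generalized linear models in
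\cite{chi-a}, Chi \cite{chi} established it for losses that depend on
$k$ linear forms in $u$ (Theorems 3.1 and 3.2 there). We take this to
be the main theorem of \cite{chi}. A separate argument in that paper
gives the local property when the covariates are hidden (Theorem 5.1
there).

The proof in \cite{chi} symmetrizes a process of divided differences,
splits each function into $2^k$ pieces, applies a multivariate
extension of the contraction principle of \cite{lt} to every piece, and
finishes with the Klein--Rio concentration inequality. Better tools
have appeared since. Van de Geer \cite{vdg} obtained bounds of the
local type from the majorizing measure theorem and peeling. Maurer
\cite{maurer}, extending an argument of Meir and Zhang \cite{mz}, gave
an elementary vector contraction inequality, which Foster, Sekhari and
Sridharan \cite{fss} applied to empirical gradients. The shortest proof
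we can assemble from this literature passes to the gradient and then
goes through the sample three times: to symmetrize, to run Maurer's
induction, and to run the martingale argument behind McDiarmid's
inequality \cite{mcd}. It does not apply directly to hidden covariates,
where the loss need not be a function of finitely many linear forms.

We also pass to the gradient, but keep only the last of the three
arguments. In the martingale, the observations not yet revealed are
replaced by random \emph{linear} functions. A three-line computation
(Lemma \ref{lem:step}) shows that the result is a supermartingale. It
ends at the supremum we want to bound, and it starts at the expected
supremum of a linear process, which is bounded by duality. Since the
linear functions are allowed to depend on the observations they
replace, hidden covariates need no further probabilistic argument.

The ingredients have precedents. The first line of Lemma
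\ref{lem:step} is the resampling identity of algorithmic stability
\cite{be}, and its last line is the pairing of two maxima used in
\cite{mz,maurer}. Potentials that combine an observed past with a
randomized future are familiar in online learning \cite{rss}. Khribch
and Ch\'erief-Abdellatif \cite{kc} avoid symmetrization by a different
route, through convex order, for sums with centered scalar
coefficients. What we contribute is Lemma \ref{lem:step}, with its
conditional hypothesis, and the single-pass proof that it allows.

Section \ref{sec:comp} constructs the supermartingale and Section
\ref{sec:lip} deduces the main theorem. The whole proof is contained in
Sections \ref{sec:comp} and \ref{sec:lip-proof}. The Lipschitz bounds
of \cite{chi} follow as printed. So do its remainder bounds when the
largest absolute design entry $M_Z$ is at least $1$. For $M_Z<1$ one
coefficient in the remainder bounds has to be divided by $M_Z$, and
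Example \ref{ex} shows that they are false otherwise. The remaining
sections recover the other theorems of \cite{chi}: the Lasso error
bound in Section \ref{sec:lasso}, the hidden covariate bound in Section
\ref{sec:hidden}, and the Rademacher comparisons, which are no longer
needed, in the Appendix.

\subsection{Notation}

We write $\dev{\eta}=\eta-\E\eta$. The symbols $\eps_i$, $\eps_{ij}$
stand for uniform random signs, independent of each other and of
everything else. Throughout, $D\subset\R^p$ is bounded, $\theta\in D$
is fixed, and
\[
 R=\sup_{u\in D}\nm{u-\theta}_1,\qquad
 T=\{u\in\R^p:\nm{u-\theta}_1\le R\}.
\]
Thus $T$ is convex and contains $D$. The indices $i,j,h$ run up to
$N,k,p$ respectively. The map $\pi_J$ sets the coordinates outside $J$
to zero.

\section{Comparison with a linear process}\label{sec:comp}

Let $(Y_i,V_i)$, $i\le N$, be independent pairs. Here $Y_i$ lies in a
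measurable space $\cY$, and $V_i\in\R^p$ is integrable and has the same
law as $-V_i$. Within a pair, any dependence is allowed.

\begin{theorem}\label{thm:comp}
Let $f_i:T\times\cY\to[-c_i,c_i]$ be continuous in the first argument
and measurable in the second. Suppose that for all $i$ and all
$u,v\in T$, almost surely,
\begin{equation}\label{eq:dom}
 |f_i(u,Y_i)-f_i(v,Y_i)|\le\E\bigl[\,|V_i^\top(u-v)|\bigm|Y_i\bigr].
\end{equation}
Then for each $s>0$, with probability at least $1-e^{-s}$,
\[
 \sup_{u\in T}\sum_i\dev{f_i(u,Y_i)}
 \le 2R\,\E\Bigl\|\sum_iV_i\Bigr\|_\infty+\sqrt{2s\sum_ic_i^2}.
\]
\end{theorem}

We use Hoeffding's lemma \cite{hoeffding}: if $\eta$ takes values in an
interval of length $2c$, then
\begin{equation}\label{eq:hoef}
 \E e^{\lambda\eta}\le e^{\lambda\E\eta+\lambda^2c^2/2},
 \qquad\lambda\in\R.
\end{equation}
It also gives the standard bound that handles the expectation in the
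theorem. For fixed vectors $z_l\in\R^p$ with
$\sigma^2=\max_h\sum_lz_{lh}^2$,
\begin{equation}\label{eq:max}
 \E\Bigl\|\sum_l\eps_lz_l\Bigr\|_\infty\le\sigma\sqrt{2\ln(2p)}.
\end{equation}
Indeed, if $\mu$ is the left side, Jensen's inequality and
\eqref{eq:hoef} give $e^{\lambda\mu}\le2p\,e^{\lambda^2\sigma^2/2}$,
and one optimizes over $\lambda>0$.

\subsection{Proofs}

\begin{lemma}\label{lem:step}
Let $(f,Y,V)$ be one of the triples $(f_i,Y_i,V_i)$. For any finite
$T_0\subset T$ and any $b:T_0\to\R$,
\[
 \E\max_{u\in T_0}\bigl(b(u)+\dev{f(u,Y)}\bigr)
 \le\E\max_{u\in T_0}\bigl(b(u)+2V^\top u\bigr).
\]
\end{lemma}

\begin{proof}
Let $\tau=\tau(Y)$ attain the maximum on the left, with ties broken in
a fixed order. Let $\tau'$ be a copy of $\tau$ independent of $(Y,V)$.
The centering function $u\mapsto\E f(u,Y)$, evaluated at $\tau$, has
mean $\E f(\tau',Y)$. Also $\E b(\tau)=\E b(\tau')$. So the left side
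equals
\begin{align*}
 &\E\bigl[\tfrac12b(\tau)+\tfrac12b(\tau')+f(\tau,Y)-f(\tau',Y)\bigr]\\
 &\quad\le\E\bigl[\tfrac12b(\tau)+\tfrac12b(\tau')
      +|V^\top(\tau-\tau')|\bigr]\\
 &\quad\le\tfrac12\E\max_{u\in T_0}\bigl(b(u)+2V^\top u\bigr)
       +\tfrac12\E\max_{u\in T_0}\bigl(b(u)-2V^\top u\bigr).
\end{align*}
The first inequality is \eqref{eq:dom}, applied given $(Y,\tau')$. The
second holds pointwise: of the points $\tau,\tau'$, put the one with
the larger value of $V^\top u$ in the first maximum and the other in
the second. The last two expectations are equal because $V$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Translate so that $\theta=0$. By continuity, it is enough to bound the
maximum over a finite set $T_0\subset T$ and let $T_0$ increase to a
dense set. For $0\le n\le N$, put
\[
 U_n=\E\Bigl[\max_{u\in T_0}\Bigl(\sum_{i\le n}\dev{f_i(u,Y_i)}
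      +2\sum_{i>n}V_i^\top u\Bigr)\Bigm|Y_1,\dots,Y_n\Bigr].
\]
Then $U_N$ is the maximum in question, and
$U_0\le2R\,\E\nm{\sum_iV_i}_\infty$.

Fix the pairs with $i\ne n$ and apply Lemma \ref{lem:step} with $b$
equal to the sum of their terms. Integrating over $V_{n+1},\dots,V_N$
gives $\E[U_n\mid Y_1,\dots,Y_{n-1}]\le U_{n-1}$. Changing $Y_n$ alone
moves $U_n$ by at most $2c_n$. Hence, by \eqref{eq:hoef}, for
$\lambda>0$,
\[
 \E[e^{\lambda U_n}\mid Y_1,\dots,Y_{n-1}]
 \le e^{\lambda U_{n-1}+\lambda^2c_n^2/2}.
\]
With $c^2=\sum_ic_i^2$, which we may assume positive, it follows that
$\E e^{\lambda(U_N-U_0)}\le e^{\lambda^2c^2/2}$. Markov's inequality
with $\lambda=\sqrt{2s}/c$ gives $\Pr\{U_N>U_0+c\sqrt{2s}\}\le e^{-s}$.
\end{proof}

\section{Stochastic Lipschitz bounds}\label{sec:lip}

Let $Y_1,\dots,Y_N$ be independent. Let $Z_i$ be fixed $k\times p$
matrices with rows $Z_{ij}^\top$ and entries $Z_{ijh}$, and set
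\[
 M_Z=\max_{i,j,h}|Z_{ijh}|,\qquad\sigma^2=\max_h\sum_{i,j}Z_{ijh}^2.
\]
Let $\gamma_i:\R^k\times\cY\to\R$ be measurable, with
$\gamma_i(Z_i\theta,Y_i)$ integrable. The smoothness hypothesis is that
of \cite{chi}.

\begin{assumption}\label{a:loss}
Each $\gamma_i(\cdot,y)$ is differentiable, and for all $i,j,y$ and
$s,t\in\R^k$,
\[
 |\partial_j\gamma_i(t,y)|\le F_1,\qquad
 |\partial_j\gamma_i(s,y)-\partial_j\gamma_i(t,y)|\le F_2\nm{s-t}_\infty.
\]
\end{assumption}

\begin{theorem}[Stochastic Lipschitz continuity]\label{thm:main}
Under Assumption \ref{a:loss}, let $L(u)=\sum_i\dev{\gamma_i(Z_iu,Y_i)}$
and
\[
 a=2kF_2M_ZR\sqrt{2\ln(2p)},\qquad F_0=\min(2F_1,F_2M_ZR).
\]
\begin{itemize}
\item[(a)] For each $q\in(0,1)$, with probability at least $1-q$,
\[
 \sup_{u\ne v\in D}\frac{|L(u)-L(v)|}{\nm{u-v}_1}
 \le a\sigma+F_1\sigma\sqrt{2k\ln(2p/q)}.
\]
\item[(b)] There is an $\R^p$-valued process $\xi$ such that, for
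$u,v\in D$,
\[
 L(u)-L(v)=\sum_{i,j}\dev{\partial_j\gamma_i(Z_i\theta,Y_i)}
   Z_{ij}^\top(u-v)+\xi(u,v)^\top(u-v),
\]
and for each $q\in(0,1)$, with probability at least $1-q$,
\[
 \sup_{u,v\in D}\nm{\xi(u,v)}_\infty
 \le a\sigma+F_0\sigma\sqrt{2k\ln(2p/q)}.
\]
\end{itemize}
\end{theorem}

The local statements are the case $v=\theta$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:lip-proof}

By dominated convergence, $\partial_hL(u)=\sum_i\dev{f_{ih}(u,Y_i)}$,
where
\[
 f_{ih}(u,y)=\sum_jZ_{ijh}\,\partial_j\gamma_i(Z_iu,y).
\]
Take $V_i=kF_2M_Z\sum_j\eps_{ij}Z_{ij}$. For $t\in\R^k$ and $l\le k$ we
have $|t_l|=|\E\,\eps_l\sum_j\eps_jt_j|\le\E|\sum_j\eps_jt_j|$.
Therefore
\[
 |f_{ih}(u,y)-f_{ih}(v,y)|\le kF_2M_Z\nm{Z_i(u-v)}_\infty
 \le\E|V_i^\top(u-v)|,
\]
which is \eqref{eq:dom}. By \eqref{eq:max},
$2R\,\E\nm{\sum_iV_i}_\infty\le a\sigma$. We may take
$c_i=F_1\sum_j|Z_{ijh}|$, so that $\sum_ic_i^2\le kF_1^2\sigma^2$.
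Apply Theorem \ref{thm:comp} with $s=\ln(2p/q)$ to each of the $2p$
families $(f_{ih})_{i\le N}$ and $(-f_{ih})_{i\le N}$. With probability
at least $1-q$,
\begin{equation}\label{eq:grad}
 \sup_{u\in T}\nm{\nabla L(u)}_\infty
 \le a\sigma+F_1\sigma\sqrt{2k\ln(2p/q)}.
\end{equation}
Since $T$ is convex, (a) follows.

The functions $f_{ih}(u,y)-f_{ih}(\theta,y)$ have the same increments
as $f_{ih}$. On $T$ they are bounded by $F_0\sum_j|Z_{ijh}|$, because
$\nm{Z_i(u-\theta)}_\infty\le M_ZR$. So \eqref{eq:grad} also holds,
with probability at least $1-q$, for $\nabla L(u)-\nabla L(\theta)$
with $F_0$ in place of $F_1$. This proves (b) with
\[
 \xi(u,v)=\int_0^1\bigl[\nabla L(v+t(u-v))-\nabla L(\theta)\bigr]\,dt.
 \tag*{\qedsymbol}
\]

\subsection{The constants in the original statement}

Let $R_D\ge R$ be the $\ell_1$ diameter of $D$. Theorem 3.1 of
\cite{chi} is phrased in terms of
\[
 H(q)=4\sqrt{2k}\,R_D\psi\sqrt{\ln(2p)\sum_j\max_h\sum_iZ_{ijh}^2}
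      +B\sigma\sqrt{\ln(p/q)}+8k\phi\ln(p/q).
\]
Here $\phi=M_Z\min(2F_1,F_2M_ZR_D)$, $B=\sqrt{2k}\,\phi$ and
$\psi=k\beta_kM_ZF_2$, where $\beta_k\ge1$ is a comparison constant for
which \cite{chi} obtains the value $3^k+3^{k-1}-2^k$. The theorem makes
two assertions for $v=\theta$:
\begin{itemize}
\item[(i)] the Lipschitz ratio is at most
$F_1\sigma\sqrt{2k\ln(2p/q')}+H(q)$ with probability at least $1-q-q'$;
\item[(ii)] $\sup\nm{\xi}_\infty\le H(q)$ with probability at least
$1-q$.
\end{itemize}
Theorem 3.2 there makes the same assertions for all $v\in D$, with
$\phi=2M_Z\min(F_1,F_2M_ZR_D)$ and $\psi=2k\beta_{2k}M_ZF_2$.

In both versions the first term of $H(q)$ is at least $2a\sigma$, and
$\phi\ge M_ZF_0$. Thus Theorem \ref{thm:main}(a), used at level $q'$,
implies (i). Next, $F_0\sqrt{2k\ln2}\le a$, so the bound in (b) is at
most
\[
 2a\sigma+\sqrt{2k}\,F_0\,\sigma\sqrt{\ln(p/q)}.
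\]
This gives (ii) with $B=\sqrt{2k}\,\phi/M_Z$ for every $M_Z>0$, and
hence (ii) as printed when $M_Z\ge1$. The last term of $H(q)$ is never
needed.

The value $B=\sqrt{2k}\,\phi/M_Z$ is also what the argument in
\cite{chi} supports, since its variance estimate counts the factor
$M_Z^2$ in addition to $Z_{ijh}^2$. The correction is necessary for
every $M_Z\in(0,1)$.

\begin{example}\label{ex}
Let $k=p=1$, $Z_i=\delta\in(0,1)$, $\theta=0$ and $D=[0,R]$, with $R$
so large that $\delta R\ge2$ and $2\delta-2/R>2\delta^2$. Let the $Y_i$
be uniform signs and $\gamma_i(t,y)=yg(t)$, where $g(0)=0$ and
$g'(t)=\max(-1,\min(1,t-1))$. Then $F_1=F_2=1$, $\phi=2\delta$, and
$g(t)=t-2$ for $t\ge2$. The expansion in (b) forces
$\xi(R,0)=(2\delta-2/R)\sum_iY_i$. With the printed $B$,
\[
 H(q)/\sqrt N\to c+2\delta^2\sqrt{2\ln(1/q)}\qquad(N\to\infty),
\]
where $c$ does not depend on $q$. On the other hand, $\sum_iY_i/\sqrt N$
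converges in law to a standard normal variable, whose absolute value
has upper $q$-quantile asymptotic to $\sqrt{2\ln(1/q)}$ as $q\to0$. So
the printed form of (ii) fails for small $q$ and large $N$.
\end{example}

\section{Lasso with several linear combinations}\label{sec:lasso}

Let $X$ be an $N\times m$ matrix with rows $X_i^\top$. Let $p=km$,
write $u=(u_1,\dots,u_k)$ with $u_j\in\R^m$, and let
$Z_iu=(X_i^\top u_1,\dots,X_i^\top u_k)$. Theorem \ref{thm:main}(a)
supplies an explicit $M_q>0$ for which the event
\begin{equation}\label{eq:event}
 |L(u)-L(\theta)|\le M_q\nm{u-\theta}_1\quad\text{for all }u\in D
\end{equation}
has probability at least $1-q$. The step from such an event to an error
bound is deterministic. We include a condensed form of the argument in
\cite{chi}, which builds on \cite{brt,ct}.

\begin{theorem}\label{thm:lasso}
Suppose each $\theta_j$ has at most $S$ nonzero entries, where
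$1\le S<m/2$. Let $K>1$ and $\kappa,C_\gamma>0$, and assume:
\begin{itemize}
\item[1)] $\nm{Xw}_2\ge\kappa\sqrt N\nm{\pi_Jw}_2$ whenever $|J|\le2S$
and $\nm{\pi_{J^c}w}_1\le K\nm{\pi_Jw}_1$;
\item[2)] $\E\gamma_i(Z_iu,Y_i)-\E\gamma_i(Z_i\theta,Y_i)
\ge C_\gamma\nm{Z_i(u-\theta)}_2^2$ for all $i$ and $u\in D$.
\end{itemize}
Let $\rho$ be the maximum of $\nm{Xw}_2/(\kappa\sqrt N)$ over Euclidean
unit vectors with at most $S$ nonzero entries, and put
\[
 \lambda=\frac{(K+1)M_q}{K-1},\qquad
 L_N=\frac{2M_qK}{N\kappa^2C_\gamma(K-1)}.
\]
On the event \eqref{eq:event}, every minimizer $\hat\theta$ of
$\sum_i\gamma_i(Z_iu,Y_i)+\lambda\nm u_1$ over $D$ satisfies
\[
 \nm{\hat\theta-\theta}_2^2\le kL_N^2S\,(1+K^2)
 \bigl(1+\tfrac12\rho\sqrt k\,\mathbf1\{k>1\}\bigr)^2.
\]
\end{theorem}

This implies Theorem 4.1 of \cite{chi}, where $kL_N^2S$ is multiplied
by the larger factor $2+K^2+2(1+K^2)(1+\rho^2k)\mathbf1\{k>1\}$.

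\subsection{Proof of Theorem \ref{thm:lasso}}

Let $\Delta_j=\hat\theta_j-\theta_j$ and $t=L_N\sqrt S$. Choose sets
$A_j$ of size $S$ containing the supports of the $\theta_j$, and put
\[
 x_j=\frac{\nm{X\Delta_j}_2}{\kappa\sqrt N},\qquad
 e_j=\frac{\nm{\pi_{A_j}\Delta_j}_1-\nm{\pi_{A_j^c}\Delta_j}_1/K}{\sqrt S},
 \qquad d_j=\max(-e_j,0).
\]
Minimality, 2) and \eqref{eq:event} give
\[
 C_\gamma\sum_j\nm{X\Delta_j}_2^2\le\sum_j\bigl[
 (\lambda+M_q)\nm{\pi_{A_j}\Delta_j}_1
 -(\lambda-M_q)\nm{\pi_{A_j^c}\Delta_j}_1\bigr],
\]
that is, $\nm x_2^2\le t\sum_je_j$. In particular $d=0$ if $k=1$. We
have $e_j\le x_j-d_j$, by 1) if $e_j\ge0$ and trivially otherwise.
Since $2tx_j\le x_j^2+t^2$,
\begin{equation}\label{eq:xd}
 \nm x_2^2+2t\nm d_1\le kt^2.
\end{equation}

Fix $j$. Form $w$ from $\Delta_j$ by increasing the absolute value of
each coordinate in $A_j$ by $d_j/\sqrt S$. Then
$\nm{\pi_{A_j^c}w}_1\le K\nm{\pi_{A_j}w}_1$ and
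$\nm{Xw}_2\le\kappa\sqrt N(x_j+\rho d_j)$. Let $J$ consist of $A_j$ and
the positions of the $S$ largest absolute entries of $w$ outside $A_j$.
Then
$\nm{\pi_{J^c}w}_2^2\le\nm{\pi_{A_j^c}w}_1^2/S\le K^2\nm{\pi_Jw}_2^2$,
so by 1),
\[
 \nm{\Delta_j}_2^2\le\nm w_2^2\le(1+K^2)(x_j+\rho d_j)^2.
\]
The sum over $j$ is at most $(1+K^2)(\nm x_2+\rho\nm d_1)^2$, and
\eqref{eq:xd} gives $\nm x_2\le t\sqrt k$ and $\nm d_1\le kt/2$. \qed

\section{Hidden covariates}\label{sec:hidden}

Let $(\omega_i,Y_i)$ be independent pairs, of which only the $Y_i$ are
observed. The $i$th pair has density proportional to
$g_i(x_i(z)^\top\theta)k_i(z,y)$ with respect to a product measure
$\mu_i(dz)\nu_i(dy)$. Up to a nonrandom function of $u$, the negative
log-likelihood is
\[
 \ell(u)=-\sum_i\ln\int g_i(x_i(z)^\top u)\,k_i(z,Y_i)\,\mu_i(dz).
\]
Write $X_i=x_i(\omega_i)\in\R^p$ and $S_X=\max_h(\sum_iX_{ih}^2)^{1/2}$.

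\begin{assumption}\label{a:hidden}
For every $i$, $\nm{X_i}_\infty\le M_X$ almost surely,
$0<A_g\le g_i\le B_g$, $|g_i'|\le F_1$, and $g_i'$ is $F_2$-Lipschitz.
\end{assumption}

Put $r=B_g/A_g$, $\psi_1=F_1/A_g$, $\psi_2=F_2M_X/(2A_g)$ and
\[
 \Lambda=(2\psi_2+\psi_1^2M_X)\min(r,\,1+r\psi_1M_XR).
\]

\begin{theorem}\label{thm:hidden}
Under Assumption \ref{a:hidden}, for each $q\in(0,1)$, with probability
at least $1-q$,
\[
 \sup_{u\ne v\in D}\frac{|\dev{\ell(u)-\ell(v)}|}{\nm{u-v}_1}
 \le2R\Lambda\sqrt{2\ln(2p)}\,\E S_X+\psi_1M_X\sqrt{2N\ln(2p/q)}.
\]
\end{theorem}

This contains Theorem 5.1 of \cite{chi}, on taking $q$ to be the $q_0$
of that theorem. The statement there is for $v=\theta$, has further
nonnegative terms, and has in place of $\Lambda$ a constant
\[
 A\ge2\psi_2+(\psi_1+2\psi_2R)\psi_5,\qquad
 \psi_5=2\psi_1M_X\sup_{1/r\le t\le r}|\varrho'(t-1)|,
\]
where $\varrho(z)=z^{-1}\ln(1+z)-1=\int_0^1(1+sz)^{-1}ds-1$. At
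$z=1/r-1$ the function $(1+sz)^{-2}$ is nondecreasing in $s$, so
\[
 |\varrho'(z)|=\int_0^1\frac{s\,ds}{(1+sz)^2}
 \ge\frac12\int_0^1\frac{ds}{(1+sz)^2}=\frac r2.
\]
Hence $\psi_5\ge r\psi_1M_X$ and
$\Lambda\le2\psi_2(1+R\psi_5)+\psi_1\psi_5\le A$.

\subsection{Proof of Theorem \ref{thm:hidden}}

Let $G_i(u)=\E[g_i(X_i^\top u)/g_i(X_i^\top\theta)\mid Y_i]$, computed
from the conditional density of $\omega_i$. By Bayes' formula,
$\dev{\ell(u)-\ell(\theta)}=-\sum_i\dev{\ln G_i(u)}$. The $h$th partial
derivative of this function is $-\sum_i\dev{f_{ih}(u)}$, where
$f_{ih}=\partial_hG_i/G_i$. Since $|g_i'|\le\psi_1g_i$, we have
$|f_{ih}|\le\psi_1M_X$.

For $u,v\in T$, let $d=\E[\,|X_i^\top(u-v)|\mid Y_i]$. Assumption
\ref{a:hidden} gives
\[
 |G_i(u)-G_i(v)|\le\psi_1d,\qquad
 |\partial_hG_i(u)-\partial_hG_i(v)|\le2\psi_2d.
\]
Also $1/G_i\le r$ and $G_i(\theta)=1$, so
$1/G_i=1+(1-G_i)/G_i\le1+r\psi_1M_XR$ on $T$. Therefore
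\[
 |f_{ih}(u)-f_{ih}(v)|
 =\frac{|\partial_hG_i(u)-\partial_hG_i(v)-f_{ih}(v)(G_i(u)-G_i(v))|}
       {G_i(u)}\le\Lambda d.
\]
This is \eqref{eq:dom} with $V_i=\Lambda\eps_iX_i$. Applying
\eqref{eq:max} given the $X_i$ yields
$\E\nm{\sum_iV_i}_\infty\le\Lambda\sqrt{2\ln(2p)}\,\E S_X$. As in
Section \ref{sec:lip-proof}, apply Theorem \ref{thm:comp} to the $2p$
families $\pm f_{ih}$ with $s=\ln(2p/q)$, and integrate the gradient
along segments. \qed

\begin{thebibliography}{99}

\bibitem{brt} P. J. Bickel, Y. Ritov and A. B. Tsybakov. Simultaneous
analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37 (2009),
1705--1732.

\bibitem{be} O. Bousquet and A. Elisseeff. Stability and
generalization. \emph{J. Mach. Learn. Res.} 2 (2002), 499--526.

\bibitem{ct} E. Cand\`es and T. Tao. The Dantzig selector: statistical
estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} 35
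(2007), 2313--2351.

\bibitem{chi-a} Z. Chi. A local stochastic Lipschitz condition with
application to Lasso for high dimensional generalized linear models.
arXiv:1009.1052, 2010.

\bibitem{chi} Z. Chi. Stochastic Lipschitz continuity for high
dimensional Lasso with multiple linear covariate structures or hidden
linear covariates. arXiv:1011.1384, 2010.

\bibitem{fss} D. J. Foster, A. Sekhari and K. Sridharan. Uniform
convergence of gradients for non-convex learning and optimization.
arXiv:1810.11059, 2018.

\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of
bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963),
13--30.

\bibitem{kc} E. M. Khribch and B.-E. Ch\'erief-Abdellatif. Convex order
under a tail envelope. arXiv:2612.04017, 2026.

\bibitem{lt} M. Ledoux and M. Talagrand. \emph{Probability in Banach
Spaces}. Springer, 1991.

\bibitem{maurer} A. Maurer. A vector-contraction inequality for
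Rademacher complexities. arXiv:1605.00251, 2016.

\bibitem{mcd} C. McDiarmid. On the method of bounded differences. In
\emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{mz} R. Meir and T. Zhang. Generalization error bounds for
Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.} 4 (2003),
839--860.

\bibitem{rss} A. Rakhlin, O. Shamir and K. Sridharan. Relax and
localize: from value to algorithms. arXiv:1204.0870, 2012.

\bibitem{ss} M. Shaked and J. G. Shanthikumar. \emph{Stochastic
Orders}. Springer, 2007.

\bibitem{vdg} S. van de Geer. Generic chaining and the
$\ell_1$-penalty. arXiv:1205.3703, 2012.

\end{thebibliography}

\section*{Appendix: the Rademacher comparisons}

Theorems 2.1 and 2.2 of \cite{chi} were not used above. They follow
from the argument of \cite{mz,maurer} together with the usual reduction
of increasing convex functions to hinges \cite{ss}.

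\begin{prop}
Let $\mathcal T\subset(\R^k)^N$ be bounded. Let $h_i:\R^k\to\R$ satisfy
$h_i(0)=0$ and $|h_i(s)-h_i(t)|\le M_i\nm{s-t}_\infty$. Put
$P(t)=\sum_i\eps_ih_i(t_i)$ and $Q(t)=\sum_{i,j}M_i\eps_{ij}t_{ij}$.
For convex nondecreasing $G$ on $\R$ and $\Phi$ on $[0,\infty)$, with
suprema over $\mathcal T$,
\[
 \E G(\sup P)\le\E G(\sup Q),\qquad
 \E\Phi(\tfrac12\sup|P|)\le\E\Phi((\sup Q)^+).
\]
\end{prop}

This gives Theorem 2.1 of \cite{chi} without the requirement that $h_i$
vanish on the coordinate hyperplanes. Taking $\Phi(x)=x$ and splitting
$Q$ according to $j$ gives Theorem 2.2 there with $\beta_k=2$.

\begin{proof}
By dominated convergence we may take $\mathcal T$ finite. For any
function $b$ on $\mathcal T$,
\begin{align*}
 \E\max_t\bigl(b(t)+\eps_ih_i(t_i)\bigr)
 &=\tfrac12\max_{s,t}\bigl(b(s)+b(t)+h_i(s_i)-h_i(t_i)\bigr)\\
 &\le\tfrac12\E\max_{s,t}\Bigl(b(s)+b(t)
     +M_i\Bigl|\sum_j\eps_{ij}(s_{ij}-t_{ij})\Bigr|\Bigr)\\
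 &=\E\max_t\Bigl(b(t)+M_i\sum_j\eps_{ij}t_{ij}\Bigr).
\end{align*}
Replacing one summand at a time gives $\E\max(b+P)\le\E\max(b+Q)$. Now
adjoin to the index set an extra copy of the origin, and let $b=c$
there and $b=0$ elsewhere. This proves the first claim for
$G(x)=\max(c,x)$. On the finite set of values taken by $\sup P$ and
$\sup Q$, every convex nondecreasing $G$ is a constant plus a
nonnegative combination of such functions, so the first claim holds in
general. For the second, take $G(x)=\Phi(x^+)$, note that
$\Phi(\frac12\sup|P|)\le\frac12G(\sup P)+\frac12G(\sup(-P))$, and use
the symmetry of $P$.
\end{proof}

\end{document}
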